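# A short proof of the Feres–Witte theorem on automorphisms of codimension-one foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finitely generated group such that every circle action of every finite-index subgroup has a finite orbit. Feres and Witte proved that if $\Gamma$ acts on a codimension-one $C^2$ foliation of a closed manifold with a compact leaf, then some compact leaf has a finite orbit. We give a short, elementary proof that uses no structure theory of foliations. It also applies to continuous foliations and countable groups. The same approach simplifies their second theorem, on foliations almost without holonomy.

## 1. Introduction

Throughout, $M$ is a closed connected manifold and $\mathcal F$ is a transversely oriented codimension-one foliation of $M$. An *automorphism* of $\mathcal F$ is a homeomorphism of $M$ that maps leaves onto leaves. A group $\Gamma$ acts by automorphisms, and we assume:

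> **(FO)** Every action of every finite-index subgroup of $\Gamma$ by homeomorphisms of the circle has a finite orbit.

This property passes to finite-index subgroups. By Ghys [G1], it holds for lattices in connected simple Lie groups of real rank at least two.

Call a leaf *periodic* if a finite-index subgroup of $\Gamma$ fixes it, that is, maps it to itself. Call the action *transversely finite* if one finite-index subgroup fixes every leaf.

### Known results

Feres and Witte [FW] proved the following for $\mathcal F$ of class $C^2$ and $\Gamma$ finitely generated. The first statement is their main theorem.

**Theorem A** ([FW, Theorem 1.1]). *If $\mathcal F$ has a compact leaf, then it has a periodic compact leaf.*

**Theorem B** ([FW, Theorem 1.3]). *If every noncompact leaf has trivial holonomy and $\Gamma$ acts by $C^1$ diffeomorphisms, then the action is transversely finite.*

**Corollary C** ([FW, Corollary 1.2]). *If $\mathcal F$ has a transverse invariant measure (nonzero, and finite on compact transversals), then it has a $\Gamma$-invariant one such that a finite-index subgroup fixes every leaf in its support.*

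Their proof of Theorem A is the only one we know of. It extracts a minimal invariant family of compact leaves, covers $M$ by foliated products, builds a closed transversal, and collapses the gaps to obtain a circle. It relies on Haefliger's compactness theorem for compact leaves, Dippolito's structure theory of open saturated sets, Dippolito's semistability theorem, and the theory of foliations without holonomy.

### What is new

Section 2 proves the following stronger form of Theorem A without any of those results.

**Theorem 1.** *Let $\mathcal F$ be of class $C^0$, and let $\Gamma$ be countable and satisfy (FO). For every compact leaf $L$, the closure of $\bigcup_{\gamma\in\Gamma}\gamma L$ contains a periodic compact leaf.*

The idea is to replace a leaf by the open set below it, in $M$ or in an infinite cyclic cover. Limits of leaves are then replaced by unions of open sets. The boundary of such a union has at most one plaque in each flow box, and this gives compact leaves at once.

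Sections 3 and 4 are needed only for Theorem B and Corollary C. Section 3 proves:

**Theorem 2.** *Let $\mathcal F$ be of class $C^1$. Suppose that the closure of every leaf contains a compact leaf, and that every compact leaf has abelian holonomy group. If $\Gamma$ is finitely generated, satisfies (FO), and acts by $C^1$ automorphisms, then the action is transversely finite.*

Section 4 deduces Theorem B and Corollary C. Like [FW], this part uses Thurston's stability lemma and classical results of Sacksteder. It needs neither Dippolito's theory nor a classification of the regions between compact leaves.

Several ingredients are standard. The sets in §2.2 are close to Novikov's components [N]. The use of homological finiteness to control compact leaves goes back to Haefliger [H]. The passage from a countable ordered set to an action on the line is the usual dynamical realization; see [G2].

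## 2. Proof of Theorem 1

We may replace $\Gamma$ by a finite-index subgroup whenever convenient. Since $M$ is connected, an automorphism either preserves or reverses the transverse orientation. So assume that $\Gamma$ preserves it.

Fix a collar $L\times(-1,1)$ of $L=L\times\{0\}$, with $L\times(0,1)$ on the positive side. This is a tubular neighbourhood; for a merely continuous foliation it is supplied by [B].

### 2.1. Lower sets

We work in $M$ or in a covering space of $M$. A *flow box* is a chart $D\times(0,1)$ compatible with the transverse orientation, where $D$ is an open disc and the plaques are the sets $D\times\{s\}$.

Call an open set $U$ *lower* if it meets each flow box in a set $D\times(0,s)$ with $0\le s\le 1$. We call $s$ the *height* of $U$ in the box. The condition is local: it says that near each point, the indicator function of $U$ is a nonincreasing function of the transverse coordinate. In particular, a lower set is a union of leaves.

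**Lemma 3.** *A union $V=\bigcup_i U_i$ of lower sets is lower, and $\partial V\subset\overline{\bigcup_i\partial U_i}$. If $\partial V$ is compact, then it is a finite union of compact leaves.*

*Proof.* In each box, $V$ is $D\times(0,s)$, where $s$ is the supremum of the heights of the $U_i$. Its boundary in the box is the single plaque $D\times\{s\}$ if $0<s<1$, and is empty otherwise. This gives the first assertion. It also shows that $\partial V$ is a union of leaves, each open in $\partial V$. If $\partial V$ is compact, these leaves are therefore finite in number and compact. ∎

### 2.2. The case where $L$ separates $M$

Here $M\setminus L$ has two components, one for each half of the collar. The component $U$ on the negative side is lower, and $\partial U=L$.

Consider the nonempty proper subsets of $M$ that are unions of translates $\gamma U$. Since $M$ is compact, the union of a chain of proper open subsets is proper. By Zorn's lemma, our family has maximal members.

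There are only finitely many of them. Indeed, two distinct maximal members have union $M$, so in any flow box one of the two has height $1$. Thus each box is contained in all maximal members with at most one exception. Now cover $M$ by finitely many boxes. Every maximal member is proper, so it is the exception for one of these boxes.

The group $\Gamma$ permutes the maximal members. Their boundaries are nonempty because $M$ is connected. By Lemma 3, these boundaries form a finite invariant collection of compact leaves in $\overline{\bigcup\gamma L}$. This proves the theorem in this case.

### 2.3. The case where $M\setminus L$ is connected

**Step 1: fix the cohomology class of $L$.** Algebraic intersection with a compact leaf $K$ defines a class $c_K\in \operatorname{Hom}(\pi_1M,\mathbb Z)$.

Suppose that $K\ne K'$ and $c_K\equiv c_{K'}\pmod 2$. Then loops cross $K\cup K'$ an even number of times. So we can colour $M\setminus(K\cup K')$ black and white, with the colour changing at each crossing. Each of $K$ and $K'$ is connected, so it has black all along one side. A loop enters the black region as often as it leaves it, whence $c_K=\pm c_{K'}$.

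Since $\operatorname{Hom}(\pi_1M,\mathbb Z/2)$ is finite, there are only finitely many classes $c_K$. The group $\Gamma$ permutes them, so we may assume that it fixes $c_L$.

**Step 2: pass to the cyclic cover.** Define $f\colon M\to\mathbb R/\mathbb Z$ by $f(x,s)=s$ on $L\times[-\frac12,\frac12]$ and $f=\frac12$ elsewhere. Then $f^{-1}(0)=L$, and $f$ induces $c_L$ on $\pi_1M$. Put

$$\widetilde M=\{(x,t)\in M\times\mathbb R: f(x)=t \bmod 1\},\qquad T(x,t)=(x,t+1).$$

Lift $\mathcal F$ to this covering space, and let $U=\{t<0\}\subset\widetilde M$. The set $U$ is lower, and its boundary is the single leaf $L\times\{0\}$.

For $k\in\mathbb Z$, the slab $\{k<t<k+1\}$ is a copy of the connected set $M\setminus L$. Its closure is obtained by adding $L\times\{k\}$ and $L\times\{k+1\}$. Hence $U$, $\widetilde M\setminus U$ and $\widetilde M$ are connected.

Each $\gamma\in\Gamma$ fixes $c_L$, so $f\circ\gamma-f$ lifts to a continuous function $u\colon M\to\mathbb R$, unique up to adding an integer. The resulting lifts

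$$(x,t)\mapsto(\gamma x,\ t+u(x))$$

form a countable group $G$. The element $T$ is central in $G$, and $\Gamma$ maps onto $G/\langle T\rangle$. Let $X=\{gU:g\in G\}$. Since each $u$ is bounded, every $A\in X$ satisfies

$$T^{-k}U\subset A\subset T^kU\quad\text{for all large }k. \tag{1}$$

**Step 3: $X$ is totally ordered by inclusion.** Let $A,B\in X$. By (1), $A$ meets $B$, and their complements also meet. The leaf $\partial B$ is either disjoint from $A$ or contained in $A$.

In the first case, the connected set $A$ meets $B$ and avoids $\partial B$, so $A\subset B$. In the second case, the connected set $\widetilde M\setminus A$ meets $\widetilde M\setminus B$ and avoids $\partial B$, so $B\subset A$.

**Step 4: apply (FO).** Order $X\times\mathbb Q$ lexicographically. This is a countable dense order without endpoints, so we may identify it with $\mathbb Q$. The action of $G$ on the first factor then extends to an action on $\mathbb R$ by increasing homeomorphisms. The map $\iota\colon X\to\mathbb R$ given by $\iota(A)=(A,0)$ is strictly increasing and equivariant.

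By (1), $\iota(T^kU)\to\pm\infty$ as $k\to\pm\infty$. So $T$ has no fixed point on $\mathbb R$, and $\mathbb R/\langle T\rangle$ is a circle on which $\Gamma$ acts. By (FO), a finite-index subgroup $\Gamma'$ fixes the image of some $r\in\mathbb R$. Thus each element of $\Gamma'$ has a lift in $G$ that fixes $r$. This lift preserves the set

$$V=\bigcup\{A\in X:\iota(A)<r\}.$$

For large $k$ we have $T^{-k}U\subset V\subset T^kU$. So $\partial V$ lies in the compact set $\{|t|\le k\}$, and it is nonempty because $\widetilde M$ is connected. By Lemma 3, $\partial V$ is a finite union of compact leaves lying in $\overline{\bigcup_{A\in X}\partial A}$.

The projection of $\partial V$ to $M$ is therefore a nonempty, finite, $\Gamma'$-invariant union of compact leaves in $\overline{\bigcup\gamma L}$. This proves Theorem 1, and with it Theorem A. ∎

## 3. Proof of Theorem 2

From now on $\Gamma$ is finitely generated. An irrational rotation has no finite orbit, so (FO) implies:

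$$\text{no finite-index subgroup of $\Gamma$ maps onto $\mathbb Z$.} \tag{2}$$

We use Thurston's stability lemma in its ordinary form. The standard proof is included for completeness.

**Lemma 4** (Thurston [T]). *A nontrivial finitely generated group $N$ of germs of increasing $C^1$ diffeomorphisms of $(\mathbb R,0)$ maps onto $\mathbb Z$.*

*Proof.* It suffices to find a nonzero homomorphism $N\to\mathbb R$. We may assume that $g\mapsto\log g'(0)$ vanishes. Choose a finite generating set $S$ and points $x_k\to0$ with $\varepsilon_k=\max_{s\in S}|s(x_k)-x_k|>0$. Put $d_k(g)=(g(x_k)-x_k)/\varepsilon_k$. The mean value theorem gives

$$d_k(gh)=d_k(g)+(1+o(1))\,d_k(h).$$

Pass to a subsequence along which $d_k$ converges on $S$. By this formula, it converges on all of $N$ to a homomorphism $d$, and $\max_S|d|=1$. ∎

**Lemma 5.** *Suppose that $\mathcal F$ and the action are $C^1$. Let $L$ be a periodic compact leaf with abelian holonomy group $H$. Then a finite-index subgroup of $\Gamma$ fixes every leaf in some saturated neighbourhood of $L$.*

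*Proof.* We may assume that $\Gamma$ fixes $L$ and the transverse orientation. Take a transversal $\tau$ through a point $p\in L$. For $\gamma\in\Gamma$, follow $\gamma|_\tau$ by holonomy along any path in $L$ from $\gamma p$ to $p$. Call the resulting germs at $p$ the *germs of $\gamma$*.

The germs of the identity form $H$. Since automorphisms conjugate holonomy maps to holonomy maps, a germ of $\gamma$ composed with a germ of $\delta$ is a germ of $\gamma\delta$. Thus all these germs form a group $E$ (the equivariant holonomy group; cf. [M]). The subgroup $H$ is normal, the germs of each $\gamma$ form a coset of $H$, and we obtain a surjection $\rho\colon\Gamma\to E/H$. The abelian group $H$ is finitely generated because $L$ is compact.

We claim that $E/H$ is finite. Among the subgroups $N\le E$ whose image in $E/H$ has finite index, choose one for which $N\cap H$ has least rank. Both $N\cap H$ and $N/(N\cap H)$ are finitely generated, so $N$ is too.

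If $N\ne1$, Lemma 4 gives a surjection $\varphi\colon N\to\mathbb Z$. It is nonzero on $N\cap H$, for otherwise $\rho^{-1}(NH/H)$ would map onto $\mathbb Z$, contrary to (2). Hence $(\ker\varphi)(N\cap H)$ has finite index in $N$. So the image of $\ker\varphi$ in $E/H$ still has finite index, while $\ker\varphi\cap H$ has smaller rank than $N\cap H$. This contradiction shows that $N=1$, which proves the claim.

The group $\ker\rho$ therefore has finite index in $\Gamma$ and is finitely generated. Each of its generators has the identity among its germs, so it fixes every leaf that meets $\tau$ near $p$. Saturate a subinterval of $\tau$ that works for all the generators. ∎

*Proof of Theorem 2.* Call an open saturated set *good* if some finite-index subgroup fixes all its leaves. Let $Z$ be the complement of the union of the good sets. It is closed, saturated and $\Gamma$-invariant.

If $Z$ is nonempty, it contains a compact leaf by hypothesis, and hence a periodic compact leaf by Theorem 1. This contradicts Lemma 5. So the good sets cover $M$. Take a finite subcover and intersect the corresponding subgroups. ∎

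## 4. Theorem B and Corollary C

Now $\mathcal F$ is $C^2$. A *minimal set* is a minimal nonempty closed saturated set; every leaf closure contains one. We use two theorems of Sacksteder [S]; see also [I1] and [CC, Chapters 8–9].

- **(S1)** A minimal set that is neither $M$ nor a compact leaf contains a leaf with a holonomy germ of derivative less than $1$.
- **(S2)** If all leaves have trivial holonomy, then $\mathcal F$ is topologically conjugate to the foliation defined by a nonsingular closed $1$-form. In particular, the leaf space of the universal cover can be identified with $\mathbb R$ so that $\pi_1M$ acts by translations.

The next lemma is classical (see [I2] for the structure of these foliations). We derive it from Hölder's theorem that a group with an Archimedean bi-invariant total order is abelian.

**Lemma 6.** *If all noncompact leaves have trivial holonomy, then every compact leaf has abelian holonomy.*

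*Proof.* Let $a,b$ be holonomy maps of the leaf, defined on intervals about $0$ in a transversal. Take $x>0$ so small that $a^{\pm1}$, $b^{\pm1}$ and $[a,b]$ are defined on $[0,x]$. We show that $[a,b]$ fixes $x$; the case $x<0$ is symmetric.

Let $y$ be the largest common fixed point of $a$ and $b$ in $[0,x]$. We may assume $y<x$. Each $t\in(y,x]$ is moved down by one of $a^{\pm1},b^{\pm1}$. Iterating, we see that the leaf of $t$ meets $[0,x]$ infinitely often. It is therefore noncompact and has trivial holonomy.

Consequently, if a word in $a^{\pm1},b^{\pm1}$ is defined on $[y,z]$ with $y<z\le x$, then its fixed set in $(y,z]$ is open and closed. So the word is either the identity on $[y,z]$ or has no fixed point in $(y,z]$.

Comparing values just to the right of $y$ thus gives a bi-invariant total order on the group of right-hand germs at $y$ generated by $a$ and $b$. This order is Archimedean. Indeed, if $v,w<1$ are defined on $[y,z]$, then $v^n(z)\to y$. For large $n$, the word $w^{-1}v^n$ is defined on $[y,z]$ and moves $z$ down, so $v^n<w$.

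By Hölder's theorem, $[a,b]$ is the identity just to the right of $y$, and hence on $[y,x]$. ∎

**Lemma 7.** *If $\mathcal F$ has no holonomy and no compact leaf, then the action is transversely finite and preserves a transverse invariant measure.*

*Proof.* By (S2), $\pi_1M$ acts on the leaf space $\mathbb R$ through a group $P$ of translations. The leaves of $\mathcal F$ correspond to the cosets of $P$. No leaf is closed, so $P$ is dense.

A lift of $\gamma\in\Gamma$ induces a homeomorphism $g$ of $\mathbb R$ that normalizes $P$. Thus $g(t+p)-g(t)$ is independent of $t$ for all $p\in P$, and by continuity for all $p\in\mathbb R$. So $g$ is affine, and its slope $\lambda(\gamma)$ depends only on $\gamma$.

By (2), the homomorphism $\log|\lambda|$ vanishes. Hence Lebesgue measure gives a $\Gamma$-invariant transverse measure. On the subgroup $\{\lambda=1\}$, of index at most two, $\gamma\mapsto g(0)$ is a homomorphism to $\mathbb R/P$. Its image is finitely generated and abelian, hence finite by (2). Its kernel fixes every leaf. ∎

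*Proof of Theorem B.* If there is no compact leaf, apply Lemma 7. Otherwise $M$ is not minimal. Since noncompact leaves have trivial holonomy, (S1) shows that every minimal set is a compact leaf. By Lemma 6, Theorem 2 applies. ∎

*Proof of Corollary C.* If there is a compact leaf, take the counting measure on the finite orbit given by Theorem 1.

Otherwise the given measure has no atoms, because a leaf carrying an atom meets each compact transversal in a finite set and so is compact. An invariant measure without atoms vanishes near an attracting fixed point of a holonomy map. By (S1), the support must therefore be $M$. An increasing germ that fixes a point and preserves a locally finite measure of full support is the identity. So $\mathcal F$ has no holonomy, and Lemma 7 applies. ∎
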